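\documentclass[11pt]{article}
\usepackage{theorem,amssymb,amsmath}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rm}
 \newtheorem{defi}[theo]{Definition}
 \newtheorem{exa}[theo]{Example}
 \newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}{{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}

\title{Characteristic Spans and the Capacity\\ of Index Coding on a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

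\begin{document}
\maketitle

\noindent{\bf Abstract:}
We study index coding with neighboring interference: $K$ messages are arranged on
a ring, and each receiver knows all of them except its own, the $U$ preceding ones,
and the $D$ following ones, where $U\leq D$.
Maleki/Cadambe/Jafar (2014) found the capacity for infinite~$K$, but for finite~$K$
it has been known only in special cases.
It will be shown that the broadcast rate, the reciprocal of the capacity, equals
$K/\lfloor K/(D+1)\rfloor$ whenever $U=D$, and that it equals $D+1$ whenever
$K(D-U)\geq(D+1)^2$.
This settles the problem for all $K\geq(D+1)^2$.
The converse holds for arbitrary, not necessarily linear, codes and is obtained by
carrying the characteristic spans of tail-biting trellis theory over to entropies.
The codes for $U<D$ are linear, exist over every finite field, and are derived from
plane curves with a point of high multiplicity.

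\section{Introduction}\label{S-Intro}

In an index coding problem, a sender broadcasts to several receivers, each of which
wants one message and already knows some of the others; see~\cite{BiKo06,BBJK11}.
The broadcast rate~$\beta$ measures the shortest transmission that satisfies all
receivers, and $1/\beta$ is the capacity.
No general method for computing it is available, and much effort has therefore gone
into families with a simple geometry.
A basic one was introduced by Maleki/Cadambe/Jafar~\cite{MCJ14}.
The receivers are placed at equal distances, and each of them is ignorant only of its
own message, the~$U$ messages before it, and the~$D$ messages after it.
By symmetry one may assume $U\leq D$.
It is shown in~\cite{MCJ14} that $\beta=D+1$ if there are infinitely many receivers.

On a finite ring of~$K$ receivers the bound $\beta\geq D+1$ persists, but a code now
has to close up after one turn.
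Blasiak/Kleinberg/Lubetzky~\cite{BKL13} proved that $\beta=K/\lfloor K/2\rfloor$ for
$U=D=1$.
Vaddi/Rajan proved in~\cite{VaRa17a} that $\beta=D+1$ for $U=\gcd(K,D+1)-1$.
In~\cite{VaRa17b} they constructed vector linear codes for all parameters, with rates
between $D+1$ and $K/J$, where $J=\lfloor K/(D+1)\rfloor$.
Their codes reach $D+1$ when $\gcd(K,D+1)\geq U+1$.
To the best of our knowledge, the capacity for general finite~$K$ has remained open,
even for $U=D$.

We will show that $\beta=K/J$ if $(J+1)(U+1)\geq K$, which includes all cases with
$U=D$, and that $\beta=D+1$ if $K(D-U)\geq(D+1)^2$, whatever the value of
$\gcd(K,D+1)$.
For $K\geq(D+1)^2$ these two cases are exhaustive.
The threshold $(D+1)^2$ is nearly optimal, because the resulting formula fails for
$K=D(D+1)-1$ and $U=D-1$.
For each~$D$, finitely many pairs $(K,U)$ satisfy neither condition.
We do not determine~$\beta$ for all of these, but if $J\geq2$ we locate it within a
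factor $J^2/(J^2-1)$.

Our approach comes from the theory of tail-biting trellises.
Koetter/Vardy~\cite{KoVa03} attached to a linear code of length~$n$ and dimension~$k$
a list of~$n$ characteristic generators, each with a span on the circular time axis.
Gluesing-Luerssen/Weaver~\cite{GLW11} based their dualization of these generators on
two facts: characteristic spans are the shortest spans with a given endpoint, and
every point of the circle lies in exactly $n-k$ of them.
For the kernel of a linear index code, $n-k$ is the length of the broadcast, and
decodability forces each short characteristic generator to vanish in the middle of its
span.
In Section~\ref{S-Spans} we formulate the count and the vanishing for entropies.
Following the spans once around the ring then yields the lower bound.
This step is related to the alignment chains of~\cite{MCJ14}, but our chain runs into
its own beginning and continues until it has exhausted the ring.

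In Section~\ref{S-Curves} we construct codes whose generators vanish in the required
places.
A periodic family of generators is a periodic difference operator, and we make use of
the classical passage from curves with a generic divisor to such operators; see van
Moerbeke/Mumford~\cite{vMM79} and Krichever~\cite{Kr15}.
The suitable curves are found by interpolating along the rows of a lattice polygon, an
idea that appears in the work of Dumnicki~\cite{Du07} and Ito~\cite{It14}.
The two bounds are combined in Section~\ref{S-Rate}.

\medskip

The following notions and conventions are in force throughout.
We fix integers $0\leq U\leq D$ and $K>U+D$, and put
\begin{equation}\label{e-data}
   a:=D+1,\qquad b:=U+1,\qquad J:=\lfloor K/a\rfloor .
\end{equation}
For integers $p,q$ let $[p,q]:=\{p,p+1,\ldots,q\}$, which is empty if $q<p$.
Whenever integers serve as indices of messages, they are read in $\Z_K=\Z/K\Z$.
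The {\sl window\/} of receiver~$i$ is
\[
   W_i:=[i-b+1,\,i+a-1].
\]
It consists of $a+b-1\leq K$ distinct residues.
Let~$\Sigma$ be a finite set with $|\Sigma|\geq2$.
An {\sl index code\/} is a map $x=(x_i)_{i\in\Z_K}\mapsto y$ from $\Sigma^K$ to a finite
set~$\mathcal Y$ such that, for every~$i$, the message~$x_i$ is a function of~$y$ and
$(x_j)_{j\notin W_i}$.
Its {\sl rate\/} is $\log|\mathcal Y|/\log|\Sigma|$.
The {\sl broadcast rate\/}~$\beta$ is the infimum of the rates of all index codes over
all~$\Sigma$.
A code is {\sl linear over the field\/}~$\F$ if $\Sigma$ and~$\mathcal Y$ are
$\F$-vector spaces and the map is $\F$-linear.
It is {\sl scalar\/} if, moreover, $\Sigma=\F$.

\section{Characteristic Spans and a Lower Bound}\label{S-Spans}

In this section we fix an arbitrary index code.
We first introduce numbers that take the place of the characteristic spans and
establish their two main properties.
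The lower bound will then follow from a single application of the chain rule.

Let the messages be independent and uniformly distributed, and measure entropies in
base~$|\Sigma|$.
For $S\subseteq\Z_K$ write $\overline S$ for the complement of~$S$, and $x_S=(x_j)_{j\in S}$.

\begin{defi}\label{D-count}
For $S\subseteq\Z_K$ and $i\in\Z_K$ put
\[
   r(S):=H(y\mid x_{\overline S}),\qquad r(i\mid S):=r(S\cup\{i\})-r(S),\qquad
   T:=r(\Z_K)=H(y).
\]
For integers $p\leq q$ we call $\sigma(p,q):=r\big(q\mid[p,q-1]\big)$ a {\sl span count}.
\end{defi}

Notice that $r(\emptyset)=0$, and that~$T$ is at most the rate of the code.

\begin{lemma}\label{L-basic}
\mbox{}
\begin{enumerate}
\item[(a)] $0\leq r(i\mid S')\leq r(i\mid S)\leq1$ whenever $S\subseteq S'$.
\item[(b)] If $S\subseteq W_i\backslash\{i\}$, then $r(i\mid S)=1$.
\item[(c)] $T\geq a$.
\item[(d)] For all $p\in\Z$ we have $\sum_{q\geq p}\sigma(p,q)=T$ and
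           $\sum_{q\geq p+b}\sigma(p,q)=T-b$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i\in S$, then $r(i\mid S)=0$.
If $i\notin S$, the independence of the messages gives
\[
   r(i\mid S)=I\big(x_i;y\,\big|\,x_{\overline{S\cup\{i\}}}\big)
             =1-H\big(x_i\,\big|\,y,\,x_{\overline{S\cup\{i\}}}\big).
\]
The last entropy lies between $0$ and~$1$ and does not decrease when~$S$ grows.
This proves~(a).
For $S\subseteq W_i\backslash\{i\}$ that entropy is zero, because receiver~$i$ can
decode, and this proves~(b).
Since $[i+1,a-1]\subseteq W_i\backslash\{i\}$ for $i\in[0,a-1]$, part~(b) yields
$r([0,a-1])=a$, and hence~(c).
The first sum in~(d) telescopes, and its terms vanish for $q\geq p+K$.
Its first~$b$ terms are equal to~$1$ by~(b), which gives the second identity.
\end{proof}

The next remark explains the terminology. It is not needed for the proofs.

\begin{rem}\label{R-linear}
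Consider a scalar linear code $y=xH^{\sf T}$ with $H\in\F^{T\times K}$ of rank~$T$.
Then $r(S)$ is the rank of the columns of~$H$ indexed by~$S$.
Let $\cC=\ker H^{\sf T}$, and suppose that~$\cC$ and~$\cC^\perp$ have full support.
For $q<p+K$ we have $\sigma(p,q)=0$ exactly if some word of~$\cC$ is supported in
$[p,q]$ and is nonzero at~$q$.
Characteristic spans are shortest spans \cite[Lemma~2.6, Rem.~2.7]{GLW11}.
Therefore $\sigma(p,q)=1$ if the characteristic span ending at~$q$ contains~$p$, and
$\sigma(p,q)=0$ otherwise.
The first identity in Lemma~\ref{L-basic}(d) thus says that~$p$ lies in exactly
$T=K-\dim\cC$ characteristic spans, which is \cite[Def.~2.4(iv)]{GLW11}.
Furthermore, a word of~$\cC$ supported in~$W_i$ must vanish at~$i$, or else receiver~$i$
could not distinguish it from zero.
Hence a characteristic generator supported in $[p,q]$ vanishes at all~$i$ with
$q-a<i<p+b$.
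\end{rem}

This gap inside the generators has an exact counterpart for arbitrary codes.

\begin{lemma}\label{L-gap}
If $q\geq p+b$, then
\[
   \sigma(p,q)=r\big(q\,\big|\,[p,q-a]\cup[p+b,q-1]\big).
\]
\end{lemma}
\begin{proof}
Let $M=\{i\in[p,q-1]\mid q-a<i<p+b\}$.
The set on the right hand side is $[p,q-1]\backslash M$, and so we may assume
$M\neq\emptyset$.
For each $i\in M$ we have $[p,q]\subseteq W_i$.
In particular, the integers in $[p,q]$ are distinct modulo~$K$.
Removing the elements of~$M$ one at a time and using Lemma~\ref{L-basic}(b), we obtain
$r(S)=r(S\backslash M)+|M|$ whenever $M\subseteq S\subseteq[p,q]$.
It remains to subtract this identity for $S=[p,q-1]$ from the one for $S=[p,q]$.
\end{proof}

We are now in a position to prove the lower bound.
In the proof, $J+1$ intervals grow simultaneously.
Each interval obtains the information it needs from the preceding one, and the first
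obtains it from the last, which has gone once around the ring.

\begin{theo}\label{T-lower}
Every index code satisfies $J\,T\geq\min\{K,\,(J+1)b\}$. As a consequence,
\[
   \beta\geq\max\Big\{a,\ \frac{\min\{K,\,(J+1)b\}}{J}\Big\}.
\]
\end{theo}
\begin{proof}
Put $n=J+1$ and $s=nb-K$. Note that $na-K\geq1$. For $t\in\Z$ define
\[
   S_t:=[0,s-1]\ \cup\ \bigcup_{j=1}^n\,[jb,\;t+ja]\ \subseteq\Z_K .
\]
For sufficiently small~$t$ we have $S_t=[0,s-1]$, and thus $r(S_t)\leq\max\{s,0\}$ by
Lemma~\ref{L-basic}(a).
For sufficiently large~$t$ we have $r(S_t)=T$.
We pass from $S_{t-1}$ to~$S_t$ by adjoining the points $q_j:=t+ja$ in the order
$j=1,\ldots,n$, skipping those with $q_j<jb$.

Suppose that $q_j$ is about to be adjoined, and let $p=(j-1)b$, so that $q_j\geq p+b$.
We claim that the current set contains
\begin{equation}\label{e-known}
   [p,\,q_j-a]\ \cup\ [p+b,\,q_j-1].
\end{equation}
The second interval is $[jb,\,t-1+ja]$, which lies in $S_{t-1}$.
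If $j\geq2$, the first interval is $[(j-1)b,\,q_{j-1}]$.
It is either empty or was completed when $q_{j-1}$ was adjoined.
If $j=1$, the first interval is $[0,t]$.
Since $na-K\geq1$, we have
\[
   [0,t]\ \subseteq\ [0,s-1]\ \cup\ [s,\;t-1+na-K].
\]
The last interval is congruent to $[nb,\,t-1+na]$ modulo~$K$, and therefore
$[0,t]\subseteq S_{t-1}$. This proves the claim.

By~\eqref{e-known} and Lemmas~\ref{L-basic}(a) and~\ref{L-gap}, adjoining~$q_j$
increases~$r$ by at most $\sigma((j-1)b,q_j)$.
As~$t$ runs through~$\Z$, the point~$q_j$ takes every value $q\geq jb$ exactly once.
With Lemma~\ref{L-basic}(d) we arrive at
\[
   T\ \leq\ \max\{s,0\}+\sum_{j=1}^n\sum_{q\geq jb}\sigma\big((j-1)b,q\big)
    \ =\ \max\{s,0\}+n(T-b).
\]
Hence $(n-1)T\geq nb-\max\{s,0\}=\min\{K,nb\}$.
The bound on~$\beta$ follows from this and Lemma~\ref{L-basic}(c).
\end{proof}

\begin{exa}\label{E-eight}
Let $K=8$ and $U=D=2$. Then $a=b=n=3$ and $s=1$, and we start with the set~$\{0\}$.
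For $t=0$ the points $3,\,6,\,9\equiv1$ are adjoined.
For $t=1$ the point~$4$ requires $[0,1]\cup\{3\}$, which is available because the third
interval has just supplied the point~$1$.
Then $7$ and $10\equiv2$ follow, and the point~$5$ completes the ring at $t=2$.
The result is $T\leq1+3(T-3)$, that is, $T\geq4$.
\end{exa}

\section{Index Codes from Algebraic Curves}\label{S-Curves}

The goal of this section is the following upper bound.

\begin{theo}\label{T-upper}
Let $a+b<K$ and let~$\F$ be any finite field.
Then for every $\delta>0$ there exists an index code, linear over~$\F$, whose rate is at
most
\[
   \max\Big\{a,\ \frac{Kb}{K-a}\Big\}+\delta .
\]
\end{theo}

The construction proceeds in four steps.
Proposition~\ref{P-curve} derives a scalar code from a curve carrying two functions~$u$
and~$\varphi$.
Multiplication by~$u$ makes the code periodic, and multiplication by~$\varphi$ produces
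the gap of Remark~\ref{R-linear}.
Proposition~\ref{P-poly} obtains such a curve from a polynomial with prescribed Newton
polygon and a point of high multiplicity.
Proposition~\ref{P-interp} shows that the polynomial exists if the ring is long and the
ratios of the parameters are kept fixed.
Finally, a scalar code on a long ring is turned into a vector code on the given one.

Let $\Bbbk$ be an algebraic closure of~$\F$.
For a divisor~$E$ on a curve, $\cL(E)$ denotes the space of all rational
functions~$\psi$ with $\dv\psi\geq-E$, together with zero.
We refer to~\cite{Fu69,St09} for the standard facts about curves used below.

\begin{defi}\label{D-config}
A {\sl $(K,a,b)$-configuration of dimension\/}~$T$ is a family of vectors
$h_i\in\Bbbk^T$, $i\in\Z_K$, such that
\[
   h_i\notin\operatorname{span}\{h_j\mid j\in W_i\backslash\{i\}\}
   \quad\text{for all }i .
\]
\end{defi}

The entries of a configuration lie in a finite extension~$\F'$ of~$\F$.
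The map $x\mapsto\sum_i x_ih_i$ is then a scalar index code over~$\F'$ of rate~$T$.
Indeed, receiver~$i$ subtracts the known terms and applies a linear form that vanishes
on the remaining~$h_j$, $j\neq i$, but not on~$h_i$.

\begin{prop}\label{P-curve}
Let~$\cX$ be a smooth projective irreducible curve over~$\Bbbk$ with distinct
points~$A$ and~$B$.
Let $\Gamma$ and~$Z$ be effective divisors such that $A,\,B,\,\Gamma,\,Z$ have pairwise
disjoint supports and $T:=\deg Z=a+\deg\Gamma$.
Suppose $u$ and~$\varphi$ are nonzero rational functions such that
\begin{enumerate}
\item[(i)] $\dv u=K(B-A)$,
\item[(ii)] $\dv\varphi\geq bB-aA-\Gamma$,
\item[(iii)] at each point of~$Z$, both $u-1$ and $\varphi-1$ vanish at least to the
             order given by~$Z$.
\end{enumerate}
Then there exists a $(K,a,b)$-configuration of dimension~$T$.
\end{prop}
\begin{proof}
Let~$g$ be the genus of~$\cX$. For a divisor~$L$ of degree~$g$ and $i\in\Z$ put
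\[
   L_i:=L+iA-iB,\qquad G_i:=L_i+(a-1)A-B+\Gamma .
\]
The divisors $L_i-B$ and $G_i+B-Z$ have degree $g-1$, and by~(i) their classes depend
only on~$i$ modulo~$K$.
The effective classes form a proper closed subset of the irreducible variety
$\operatorname{Pic}^{g-1}(\cX)$.
Avoiding $2K$ translates of this subset, we can choose~$L$ such that
\begin{equation}\label{e-generic}
   \cL(L_i-B)=0\quad\text{and}\quad\cL(G_i+B-Z)=0\quad\text{for all }i\in\Z.
\end{equation}
After replacing~$L$ by an equivalent divisor, we may assume that its support is disjoint
from that of~$Z$.

By the Riemann--Roch Theorem there exist nonzero functions $\psi_i\in\cL(L_i)$ for
$0\leq i<K$.
Extend this family by $\psi_{i+K}=u\psi_i$. Then~(i) shows that $\psi_i\in\cL(L_i)$ for
all $i\in\Z$.
Let $\ev$ denote the reduction modulo~$Z$.
It is a homomorphism from the algebra of functions regular along~$Z$ to an algebra of
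dimension~$T$, and $\ev(u)=\ev(\varphi)=1$ by~(iii).
Hence $h_i:=\ev(\psi_i)$ depends only on~$i$ modulo~$K$.

We first show that $h_j\in\ev(\cL(G_i))$ for all $j\in W_i\backslash\{i\}$.
If $i<j\leq i+a-1$, this follows from $L_j\leq G_i$.
If $i-b+1\leq j<i$, then $j+a\leq i+a-1$ and $j+b\geq i+1$, and so~(ii) yields
\[
   \varphi\psi_j\in\cL\big(L+(j+a)A-(j+b)B+\Gamma\big)\subseteq\cL(G_i).
\]
This suffices because $h_j=\ev(\varphi\psi_j)$.

It remains to show that $h_i\notin\ev(\cL(G_i))$.
Assume that $h_i=\ev(\chi)$ for some $\chi\in\cL(G_i)$.
Since $L_i\leq G_i+B$, the function $\psi_i-\chi$ lies in $\cL(G_i+B)$, and it vanishes
on~$Z$.
By~\eqref{e-generic} it is zero.
Thus $\psi_i\in\cL(L_i)\cap\cL(G_i)=\cL(L_i-B)=0$, which is a contradiction.
\end{proof}

For an integer $\varepsilon\geq0$ put $T=a+\varepsilon$ and consider the polygon
\begin{equation}\label{e-Pi}
   \Pi:=\Big\{(m,n)\in{\mathbb R}^2\ \Big|\ 0\leq m\leq K,\ \
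         \frac{mb}{K}\leq n\leq\varepsilon+\frac{ma}{K}\Big\}.
\end{equation}
Its vertices are $(0,0),\,(0,\varepsilon),\,(K,b)$, and $(K,T)$.
We call a polynomial $F=\sum c_{mn}f^mu^n\in\Bbbk[f,u]$ {\sl admissible\/} if its
support is contained in~$\Pi$, its coefficients at the vertices are nonzero, and
$F\in\fm^T$, where $\fm=(f-1,u-1)$.
The last condition says that~$F$ has multiplicity at least~$T$ at the point $(1,1)$.

\begin{prop}\label{P-poly}
Let $\gcd(K,a)=\gcd(K,b)=1$.
If an admissible polynomial exists, then there is a $(K,a,b)$-configuration of dimension
at most~$T$.
\end{prop}
\begin{proof}
Let~$F$ be admissible.
The polynomial $F(1,u)$ has degree at most~$T$, has constant term $c_{00}\neq0$, and is
divisible by $(u-1)^T$.
Hence $F(1,u)=c_{00}(1-u)^T$.
As a consequence, the content of~$F$, regarded as a polynomial in~$f$, is $(u-1)^\kappa$
for some $\kappa\geq0$.
Write
\[
   F=(u-1)^\kappa F_1,\qquad F_1=\sum_{m=0}^K g_m(u)f^m,\qquad T_0:=T-\kappa .
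\]
Then $F_1\in\fm^{T_0}$ and $\deg_uF_1=T_0$.
The shape of~$\Pi$ implies
\begin{equation}\label{e-slopes}
   \ord_{u=0}\,g_m\geq\frac{mb}{K}\quad\text{and}\quad
   \deg g_m\leq\deg g_0+\frac{ma}{K},
\end{equation}
with equality in both cases for $m=0$ and $m=K$.

Let $\Bbbk(u,f)$ be the field obtained by adjoining a root~$f$ of~$F_1$ to $\Bbbk(u)$.
By the first part of~\eqref{e-slopes}, the Newton polygon of~$F_1$ at $u=0$ is a single
segment of slope $b/K$.
Hence every extension of the valuation $\ord_{u=0}$ takes the value $-b/K$ at~$f$.
Since $\gcd(K,b)=1$, its ramification index is at least~$K$.
It follows that $F_1$ is irreducible over $\Bbbk(u)$, and that the smooth projective
curve~$\cX$ with function field $\Bbbk(u,f)$ has exactly one point~$B$ above $u=0$.
At this point $\ord_Bu=K$ and $\ord_Bf=-b$.
In the same way, the second part of~\eqref{e-slopes} shows that there is exactly one
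point~$A$ above $u=\infty$, and that $\ord_Au=-K$ and $\ord_Af=a$.
Thus $\dv u=K(B-A)$.

Being primitive, $F_1$ is irreducible in $\Bbbk[f,u]$.
Therefore the function $\varphi:=1/f$ has degree $\deg_uF_1=T_0$ on~$\cX$.
Its pole divisor is $aA+\Gamma$, where~$\Gamma$ is effective of degree $T_0-a$ and
avoids~$A$ and~$B$.
Hence $\dv\varphi\geq bB-aA-\Gamma$.

Finally, let
\[
   Z:=\sum_P\min\{\ord_P(f-1),\,\ord_P(u-1)\}\,P,
\]
where~$P$ runs through the points of~$\cX$ with $f(P)=u(P)=1$.
The degree of~$Z$ is the intersection number at $(1,1)$ of the plane curve $F_1=0$ with
a general line through that point.
This is the multiplicity of~$F_1$ at $(1,1)$, and so $\deg Z\geq T_0$.
On the other hand, $Z$ is bounded by the zero divisor of $f-1$, whose degree is~$T_0$.
Hence $\deg Z=T_0=a+\deg\Gamma$.
Since $\varphi=1$ on the support of~$Z$, this support avoids $A,\,B$, and~$\Gamma$.
All assumptions of Proposition~\ref{P-curve} are now satisfied.
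\end{proof}

Counting dimensions does not suffice to produce an admissible polynomial, because the
coefficients at the vertices have to be nonzero.
We will prescribe three of them and solve for the other coefficients row by row.

\begin{prop}\label{P-interp}
Let $\alpha,\gamma,\tau$ be real numbers such that $0<\gamma\leq\alpha$,
$\alpha+\gamma<1$, and
\[
   \max\Big\{\alpha,\ \frac{\gamma}{1-\alpha}\Big\}<\tau<\alpha+\gamma .
\]
Then for all sufficiently large~$K$ there exists an admissible polynomial for the
parameters $a=\lceil\alpha K\rceil$, $b=\lceil\gamma K\rceil$, $T=\lceil\tau K\rceil$,
and $\varepsilon=T-a$.
\end{prop}
\begin{proof}
For large~$K$ we have $0<\varepsilon<b<T$ and $a+b\leq K$, and both~$\varepsilon$
and~$T$ tend to infinity with~$K$.
For $0\leq n\leq T$ let $\ell(n)$ be the length of the real interval
$\{m\mid(m,n)\in\Pi\}$.
The function~$\ell$ is concave and nonnegative, and
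\[
   \ell(\varepsilon)=\frac{K\varepsilon}{b}\geq\varepsilon,\qquad
   \ell(b)=\frac{K(T-b)}{a}.
\]
The quotient $\ell(b)/T$ tends to $(\tau-\gamma)/(\alpha\tau)$, which exceeds~$1$.
Hence there is a constant $\theta>1$ such that $\ell(b)\geq\theta T$ for all large~$K$.

For $n\in[1,T]$ let $R_n$ be the set of all integers~$m$ such that $(m,n)$ lies
in~$\Pi$ and differs from $(0,\varepsilon)$ and $(K,b)$.
These two points are endpoints of different rows, and so each~$R_n$ consists of
consecutive integers.
We claim that for large~$K$ the following is true.
\begin{equation}\label{e-rows}
\begin{minipage}{.85\textwidth}
For each $j\in[0,T-1]$ there is a set $I_j\subseteq[1,T]$ of at least $T-j$ consecutive
integers such that $|R_n|\geq j+1$ for all $n\in I_j$.
\end{minipage}
\end{equation}
Put $j_0=\lceil(2+\theta)/(\theta-1)\rceil$, which does not depend on~$K$.

i) Let $j\geq j_0$, and thus $(j+2)/\theta\leq j-1$.
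Put $\eta=(j+2)/(\theta T)<1$, and let~$I_j$ consist of all integers~$n$ with
$\eta b\leq n\leq T-\eta(T-b)$.
These inequalities define a real interval of length $T-\eta T\geq T-j+1$, and so
$|I_j|\geq T-j$.
By concavity, $\ell(n)\geq\eta\,\ell(b)\geq j+2$ for $n\in I_j$.
Hence row~$n$ of~$\Pi$ contains at least $j+2$ lattice points, and $|R_n|\geq j+1$.

ii) Let $j<j_0$. Put
\[
   I_j=\big[\max\{1,\lceil jb/K\rceil\},\ T-\lceil ja/K\rceil\big].
\]
Then $|I_0|=T$.
For $j\geq1$ the inequality $a+b\leq K$ gives
$\lceil ja/K\rceil+\lceil jb/K\rceil\leq j+1$, and thus $|I_j|\geq T-j$.
Now let $n\in I_j$.
If $n<\varepsilon$, then $|R_n|=\lfloor Kn/b\rfloor+1\geq j+1$.
If $n>b$, then $|R_n|=\lfloor K(T-n)/a\rfloor+1\geq j+1$.
If $\varepsilon\leq n\leq b$, then
$\ell(n)\geq\min\{\ell(\varepsilon),\ell(b)\}\geq j_0+1$ for large~$K$, and again
$|R_n|\geq j+1$.
This establishes~\eqref{e-rows}.

Let~$\cV$ be the span of the monomials $f^mu^n$ with $n\in[1,T]$ and $m\in R_n$.
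We show that~$\cV$ maps onto $\Bbbk[f,u]/\fm^T$.
Filter this ring by the powers of $f-1$.
For $j\in[0,T-1]$, the $j$-th quotient of the filtration is $(f-1)^j$ times
$\Bbbk[u]/(u-1)^{T-j}$.
If $n\in I_j$ and $m=\min R_n$, then $f^m(f-1)^ju^n\in\cV$ by~\eqref{e-rows}, and this
polynomial represents $(f-1)^ju^n$ in the $j$-th quotient.
Any $T-j$ consecutive powers of the unit~$u$ span $\Bbbk[u]/(u-1)^{T-j}$, in every
characteristic.
Hence all quotients are reached, and the surjectivity follows.

As a consequence, there exists $V\in\cV$ such that
\[
   F:=1+u^\varepsilon+f^Ku^b+V\in\fm^T .
\]
The coefficients of~$F$ at $(0,0),\,(0,\varepsilon)$, and $(K,b)$ are equal to~$1$.
The polynomial $F(1,u)$ has degree at most~$T$ and constant term~$1$, and it is
divisible by $(u-1)^T$. It therefore equals $(1-u)^T$.
Since $(K,T)$ is the only point of~$\Pi$ in row~$T$, the coefficient of~$F$ at this
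vertex is $(-1)^T$.
Thus~$F$ is admissible.
\end{proof}

We can now return to the given ring.

\medskip\noindent
{\sc Proof of Theorem~\ref{T-upper}:}
Put $\alpha=a/K$ and $\gamma=b/K$.
From $\alpha+\gamma<1$ we obtain $\gamma/(1-\alpha)<\alpha+\gamma$.
Hence we may choose~$\tau$ as in Proposition~\ref{P-interp} and arbitrarily close to
$\max\{\alpha,\gamma/(1-\alpha)\}$.
Let~$N$ be a large prime and put $a'=\lceil\alpha N\rceil$ and $b'=\lceil\gamma N\rceil$.
Then $a'+b'\leq N$, and both numbers are coprime to~$N$.
Propositions~\ref{P-interp} and~\ref{P-poly}, applied with~$N$ in place of~$K$, provide
an $(N,a',b')$-configuration $(h_z)_{z\in\Z_N}$ of dimension at most
$\lceil\tau N\rceil$.
It is defined over a finite extension~$\F'$ of~$\F$.

Let $\nu=\lfloor N/K\rfloor$, and let each message consist of~$\nu$ symbols from~$\F'$.
Place the symbols of~$x_i$ at the positions
\[
   P_i:=\big[\lceil iN/K\rceil,\ \lceil iN/K\rceil+\nu-1\big]
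\]
of the long ring, and put zero at all unused positions.
Notice that $P_{i+K}=P_i+N$, and that $iN/K\leq z<(i+1)N/K$ for $z\in P_i$.
In particular, the sets~$P_i$ are disjoint.
Encode the resulting word with the scalar code given by $(h_z)$.

If $z\in P_i$ and $z'\in P_j$, where $j\in W_i$, then
\[
   -b'\leq-bN/K<z'-z<aN/K\leq a' .
\]
Thus all symbols unknown to receiver~$i$ lie in the window of~$z$ on the long ring.
Receiver~$i$ can therefore recover the symbol at each $z\in P_i$.
The code is linear over~$\F$, and its rate is at most
$\lceil\tau N\rceil/\lfloor N/K\rfloor$.
This quotient tends to~$\tau K$ as $N\to\infty$, and the theorem follows.
\hfill$\Box$

\section{The Broadcast Rate of the Ring}\label{S-Rate}

In this section we compare the two bounds.
One further code is needed, namely the familiar one given by a fractional coloring;
see also~\cite{BKL13,VaRa17b}.

\begin{lemma}\label{L-color}
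Over every finite field there exists a linear index code of rate $K/J$.
\end{lemma}
\begin{proof}
Let each message consist of~$J$ symbols, and index all symbols by $z\in\Z_{KJ}$ in such
a way that symbol~$z$ belongs to message $\lfloor z/J\rfloor$.
For each residue class modulo~$K$, broadcast the sum of the~$J$ symbols in that class.
Two distinct symbols in one class are at least~$K$ apart in either direction.
Their messages are therefore at least $\lfloor K/J\rfloor\geq a\geq b$ apart in either
direction.
Hence a receiver that wants one term of a sum knows all the other terms.
\end{proof}

Our main result reads as follows.

\begin{theo}\label{T-main}
Let $0\leq U\leq D$ and $K>U+D$, and put $J=\lfloor K/(D+1)\rfloor$.
\begin{enumerate}
\item[(a)] If $K(D-U)\geq(D+1)^2$, then $\beta=D+1$.
\item[(b)] If $(J+1)(U+1)\geq K$, then $\beta=K/J$.
           This applies in particular whenever $U=D$.
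\end{enumerate}
In both cases the infimum~$\beta$ does not change if one admits only linear codes over a
fixed finite field.
As a consequence, for all $K\geq(D+1)^2$ the capacity is
\begin{equation}\label{e-capacity}
   \frac1\beta=
   \begin{cases}
      \dfrac{1}{D+1},&\text{if }U<D,\\[2.5ex]
      \dfrac1K\Big\lfloor\dfrac{K}{D+1}\Big\rfloor,&\text{if }U=D.
   \end{cases}
\end{equation}
\end{theo}
\begin{proof}
(a) In the notation of~\eqref{e-data}, the assumption reads $Kb\leq a(K-a)$.
It implies $a<K$, and hence $b<K-a$ and $Kb/(K-a)\leq a$.
Theorem~\ref{T-upper} yields $\beta\leq a$, while $\beta\geq a$ by
Theorem~\ref{T-lower}.
\\
(b) Theorem~\ref{T-lower} gives $\beta\geq K/J$, and Lemma~\ref{L-color} attains this
rate. If $U=D$, then $(J+1)b=(J+1)a>K$.
\\
Both constructions are linear over any prescribed finite field.
Finally, if $K\geq(D+1)^2$ and $U<D$, then~(a) applies, and this
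proves~\eqref{e-capacity}.
\end{proof}

\begin{exa}\label{E-109}
Let $K=109$ and $D=9$.
The general bounds quoted in the introduction give $10\leq\beta\leq10.9$ for every
$U\leq9$.
Since $\gcd(K,D+1)=1$, the result of~\cite{VaRa17a} covers only $U=0$.
Theorem~\ref{T-main} shows that $\beta=10$ for all $U\leq8$, whereas $\beta=10.9$ for
$U=9$.
\end{exa}

\begin{rem}\label{R-scalar}
In case~(b), the shortest scalar linear code over any finite field has length
$\lceil K/J\rceil$.
The lower bound is immediate from the theorem.
For the converse, cut the ring into~$J$ arcs of length $\lfloor K/J\rfloor$ or
$\lceil K/J\rceil$.
For each~$c$, broadcast the sum of the $c$-th messages of all arcs that have one.
The terms of each sum are at least $\lfloor K/J\rfloor\geq a$ apart.
In case~(a), on the other hand, the rate $D+1$ is obtained as a limit, and we do not
claim that a single code attains it.
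\end{rem}

For the parameters not covered by Theorem~\ref{T-main}, the two bounds are still close
unless the ring is very short.

\begin{prop}\label{P-rest}
Suppose that $J\geq2$ and that neither~(a) nor~(b) of Theorem~\ref{T-main} applies. Then
\[
   \frac{J+1}{J}\,b\ \leq\ \beta\ \leq\ \frac{Kb}{K-a}\ \leq\
   \frac{J^2}{J^2-1}\cdot\frac{J+1}{J}\,b .
\]
\end{prop}
\begin{proof}
Since~(b) fails, we have $(J+1)b<K$, and the first inequality is Theorem~\ref{T-lower}.
Moreover, $a+b<K/J+K/(J+1)<K$, so that Theorem~\ref{T-upper} applies.
Since~(a) fails, the maximum in that theorem is $Kb/(K-a)$.
The last inequality follows from $a\leq K/J$.
\end{proof}

We end with two observations on short rings.
First, the threshold in~\eqref{e-capacity} cannot be lowered by much.
Let $D\geq2$ and $U=D-1$, and let $K<D(D+1)$ not be a multiple of $D+1$.
Then $K/J>D+1$.
Furthermore, $J\leq D-1$, and so $(J+1)D/J\geq D^2/(D-1)>D+1$.
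Hence $\beta>D+1$ by Theorem~\ref{T-lower}.
In particular, \eqref{e-capacity} fails for $K=D(D+1)-1$.

Second, the bound in Theorem~\ref{T-upper} is not always sharp.
The following codes, which are built from trinomials, suggest that the remaining cases
depend on arithmetic.

\begin{exa}\label{E-trinomial}
Let~$q$ be a power of the prime~$p$, and let $K=q^2+q+1$, $D=q$, and $U=q-1$.
Neither case of Theorem~\ref{T-main} applies.
Consider $g=z^{q+1}+z+1\in\F_p[z]$.
Every root~$\zeta$ of~$g$ satisfies
\[
   \zeta^q=-\frac{\zeta+1}{\zeta},\qquad \zeta^{q^2}=-\frac1{\zeta+1},
\]
and hence $\zeta^K=1$.
The roots are simple because $g'(\zeta)=\zeta^q+1=-1/\zeta$.
Thus~$g$ divides $z^K-1$.
Put $h_i=z^{-i}\in\F_p[z]/(g)$ for $i\in\Z_K$.
Any $q+1$ consecutive vectors~$h_i$ form a basis, and $h_j=-h_{j+q}-h_{j+q+1}$.
Consequently, the vectors $h_{i-q+1},\ldots,h_{i-1}$ lie in the span of
$h_{i+1},\ldots,h_{i+q}$, while~$h_i$ does not.
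This is a configuration of dimension $q+1$, and therefore $\beta=D+1$.
For $q=2$ the kernel of this index code is the $[7,4,3]$-Hamming code.
\end{exa}

\end{document}
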